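\documentclass[prl,twocolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Superradiant thresholds of few-level systems and a converse to the no-go theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $N$ identical $d$-level atoms coupled to one cavity mode, including the diamagnetic term. For $N\to\infty$ a single number $\kappa$, built from the energies and dipole matrix elements, fixes the superradiant threshold, and a transition exists exactly when $\kappa>1$. For time-reversal invariant atoms we obtain $\kappa$ in closed form when $d=3$, and we find, for any $d$, all spectra for which the Thomas-Reiche-Kuhn (TRK) inequalities allow a transition. Gauge invariance excludes $\kappa>1$. We prove the converse: every set of energies and dipole matrix elements with $\kappa<1$ is realized exactly by the ground state and $d-1$ other bound states of one electron in a smooth scalar potential and a uniform magnetic field. Up to the borderline case $\kappa=1$, the absence of a superradiant transition is therefore the only constraint on such data.
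\end{abstract}

\maketitle

The Dicke model \cite{Dicke} is the standard description of many atoms interacting with one mode of a cavity. When the collective coupling exceeds a critical value, its ground state acquires a macroscopic photon field and the atoms become polarized. This is the superradiant phase transition of Hepp and Lieb \cite{Lieb}. Whether it can occur in equilibrium has been debated for five decades in cavity and circuit quantum electrodynamics.

The difficulty comes from the diamagnetic term of the minimal coupling Hamiltonian. For two-level atoms, the TRK sum rule makes this term large enough to suppress the transition \cite{Rz,Nataf}. The same sum rule keeps the normal phase locally stable for any number of levels \cite{Viehmann,Hayn2}, but it does not control first-order transitions \cite{Hayn1,Comment}. Baksic, Nataf and Ciuti \cite{BNC} showed by numerical minimization that three-level models can be superradiant while obeying the TRK inequalities, and they proposed a square-well potential as an example. Hayn, Emary and Brandes \cite{Hayn2} found the same behavior with two modes. In Ref.~\cite{Reply} it was objected that the sum rule should be imposed on all atomic eigenstates.

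For untruncated atoms in the dipole approximation, gauge invariance forbids transitions of any order \cite{Knight,BB}. Andolina \emph{et al.} \cite{Andolina} extended this theorem to truncated models constructed to be gauge invariant, and concluded that the three-level transitions are artifacts. These theorems go in one direction only. They show that the TRK inequalities miss some constraint on energies and dipole matrix elements, but they do not say what the complete set of constraints is. The same gap is known in nonlinear optics, where data that satisfy sum rules need not come from any Hamiltonian \cite{Lytel}.

In this letter, we determine the complete constraint for any finite set of nondegenerate levels containing the ground level, and for one polarization. We first obtain the exact superradiant threshold. This gives the three-level phase boundaries in closed form and a sharp extension of the result of Ref.~\cite{BNC} to any number of levels. We then prove our main result, a converse to the no-go theorem: any model that stays strictly clear of the superradiant region is the exact truncation of a one-electron Hamiltonian.

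Let us consider $N$ identical atoms with levels $|0\rangle,\dots,|d-1\rangle$ and energies $0=E_0<E_1<\dots<E_{d-1}$. We set $\hbar=m=1$ and absorb the charge into the vector potential. An atom is specified by $h=\mathrm{diag}(E_j)$ and by the Hermitian matrix $X$ of the coordinate $x$ along the cavity polarization. For $n$ electrons, $x=n^{-1/2}\sum_l x_l$. The momentum matrix $P=i[h,X]$ has zero diagonal. With $\omega_{ji}=E_j-E_i$, the oscillator strengths and their sums are
\begin{equation}
f_{ij}=2\omega_{ji}|X_{ij}|^2=-f_{ji},\qquad S_i=\sum_j f_{ij},
\end{equation}
so that $\sum_iS_i=0$. When the retained levels are the $d$ lowest ones, the TRK sum rule gives the inequalities $S_i\le1$. The light-matter Hamiltonian is
\begin{equation}
\label{H}
\mathcal H=\omega_{cav}a^\dagger a+\sum_{k=1}^N\Big(h_k+\hat AP_k+\tfrac12\hat A^2\Big),
\end{equation}
where $\hat A=\sqrt{2D/N}\,(a+a^\dagger)$. The diamagnetic term is $D(a+a^\dagger)^2$, with $D$ proportional to the atomic density. For $d=3$ this is the model of Ref.~\cite{BNC} with vacuum Rabi frequencies $\sqrt{2D}\,P_{ij}$, except that we keep their phases.

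As usual \cite{Lieb}, the thermodynamic limit is governed by a function of a classical field,
\begin{equation}
\label{E}
\mathcal E(A)=\frac\gamma2A^2+\lambda_{\min}(h+AP),\quad \gamma=1+\frac{\omega_{cav}}{4D},
\end{equation}
where $\lambda_{\min}$ is the lowest eigenvalue. Indeed, the inequality $a^\dagger a\ge(a+a^\dagger)^2/4-1/2$ gives $\mathcal H\ge N\mathcal E(\hat A)-\omega_{cav}/2$. A coherent field state times a product atomic state has energy $N\mathcal E(A)+D$. In the ground state, therefore,
\begin{equation}
\langle\mathcal E(\hat A)\rangle\le\min\mathcal E+\frac{D+\omega_{cav}/2}{N},
\end{equation}
and the distribution of $\hat A$ concentrates on the minimizers of $\mathcal E$ as $N\to\infty$. The phase is normal if $A=0$ is the only minimizer, and superradiant if $\min\mathcal E<\mathcal E(0)=0$.

We define $\kappa$ as the smallest number such that
\begin{equation}
\label{kappa}
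h+AP+\frac\kappa2A^2\ge0\quad\text{for all real }A .
\end{equation}
If $\gamma>\kappa$, then $\mathcal E\ge(\gamma-\kappa)A^2/2$. If $\gamma<\kappa$, then $\mathcal E$ is negative somewhere. Hence the system is normal at every density when $\kappa\le1$. When $\kappa>1$, it becomes superradiant as $D$ crosses
\begin{equation}
\label{Dc}
D_c=\frac{\omega_{cav}}{4(\kappa-1)} .
\end{equation}
Perturbation theory gives $\lambda_{\min}=-S_0A^2/2+O(A^3)$, so $\kappa\ge S_0$. If $\kappa>S_0$, then $\mathcal E>0$ in a fixed punctured neighborhood of $A=0$ for all $\gamma$ near $\kappa$, and the field jumps at $D_c$. In particular, every transition compatible with $S_0\le1$ is of first order.

In order to evaluate $\kappa$, we introduce, for $s>0$,
\begin{equation}
b(s)=(h+s)^{-1/2}P(h+s)^{-1/2}.
\end{equation}
With $s=\kappa A^2/2$, the inequality (\ref{kappa}) holds for both signs of $A$ if and only if $|A|\,\|b(s)\|\le1$. Thus
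\begin{equation}
\label{norm}
\kappa=\sup_{s>0}2s\|b(s)\|^2 .
\end{equation}
Since $2|P_{ij}|^2=f_{ij}\omega_{ji}$, we also have
\begin{align}
T(s)\equiv s\,\mathrm{Tr}\,b^2&=\sum_{i<j}f_{ij}\Big(\frac{s}{s+E_i}-\frac{s}{s+E_j}\Big)\nonumber\\
&=\sum_i\frac{S_i\,s}{s+E_i},
\label{T}
\end{align}
a trace identity of the kind used by Harrell and Stubbe \cite{HS}. We call the atom time-reversal invariant if $X$ is real for some choice of the phases of the states. Then $b$ is imaginary and Hermitian, so its eigenvalues come in opposite pairs and $2\|b\|^2\le\mathrm{Tr}\,b^2$. It follows that
\begin{equation}
\label{kT}
\kappa\le\sup_{s>0}T(s),
\end{equation}
with equality if $P$ has rank at most two.

We start with three levels and time-reversal invariance. This includes the ladder, V-type and lambda configurations, in which all phases can be removed. Equality holds in (\ref{kT}), and
\begin{equation}
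\label{T3}
T(s)=\frac{u^2}{s+E_2}-\frac{S_1E_1}{s+E_1},\quad u^2=(S_0+S_1)E_2 ,
\end{equation}
with $S_0=f_{01}+f_{02}$ and $S_1=f_{12}-f_{01}$. If $S_1\omega_{21}\le S_0\omega_{10}$, then $T$ is nonincreasing and $\kappa=T(0)=S_0$. Otherwise the maximum is at $(s+E_2)/(s+E_1)=u/\sqrt{S_1E_1}$, and
\begin{equation}
\label{k3}
\kappa=\frac{\big[\sqrt{(S_0+S_1)\,\omega_{20}}-\sqrt{S_1\omega_{10}}\big]^2}{\omega_{21}} .
\end{equation}
Equations (\ref{Dc}) and (\ref{k3}) give the first-order boundaries of Ref.~\cite{BNC} for the ladder ($f_{02}=0$) and lambda ($f_{01}=0$) configurations. In the V-type configuration, $S_1\le0$ and $\kappa=S_0$.

The condition $T(s)\le1$ can be written as
\begin{align}
s^2&+\big[\omega_{10}+(1-S_0)\omega_{20}-S_1\omega_{21}\big]s\nonumber\\
&+(1-S_0)\,\omega_{10}\omega_{20}\ge0 .
\end{align}
Requiring it for all $s>0$, we find that $\kappa\le1$ is equivalent to $S_0\le1$ together with
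\begin{equation}
\label{new}
S_1\,\omega_{21}\le\Big[\sqrt{\omega_{10}}+\sqrt{(1-S_0)\,\omega_{20}}\Big]^2 .
\end{equation}
The harmonic oscillator ($S_0=S_1=1$, $\omega_{21}=\omega_{10}$) saturates this inequality. Without time-reversal invariance (\ref{new}) is still necessary for $\kappa\le1$, because a traceless Hermitian $3\times3$ matrix satisfies $2\|b\|^2\ge\mathrm{Tr}\,b^2$.

The phases matter when all three transitions are allowed. Real wave functions make the product $P_{01}P_{12}P_{20}$ imaginary, whereas real Rabi frequencies, as used in Ref.~\cite{BNC}, make it real. The square-well example of that work has real wave functions. Its quoted parameters are $S_0=0.8064$, $S_1=0.3355$ and $\omega_{10}/\omega_{21}=0.1709$, for which Eq.~(\ref{k3}) gives $\kappa\simeq0.84$. That potential therefore has no transition, even within the three-level truncation.

We now consider any number of levels, and ask how large $\kappa$ can be under the TRK inequalities. Let $E_t=E_{d-1}$ be the top energy. Using $\sum_iS_i=0$ and $S_i\le1$, we have
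\begin{align}
T(s)&=\sum_{i=0}^{d-2}S_i\Big(\frac{s}{s+E_i}-\frac{s}{s+E_t}\Big)\nonumber\\
&\le1+\frac{s}{s+E_t}\Big[\sum_{i=1}^{d-2}\frac{E_t-E_i}{s+E_i}-1\Big].
\label{Tmax}
\end{align}
Both (\ref{kT}) and (\ref{Tmax}) are equalities in the generalized lambda configuration, where every lower level is coupled only to the top one, with $f_{i,d-1}=1$. The supremum over $s$ of the last line is therefore the exact maximum of $\kappa$ over time-reversal invariant models with the given spectrum. The square bracket is nonincreasing in $s$. Hence \emph{the TRK inequalities allow such a model to be superradiant if and only if}
\begin{equation}
\label{crit}
\sum_{i=1}^{d-2}\frac{E_t-E_i}{E_i}>1 .
\end{equation}
For $d=2$ this never holds. For $d=3$ it reads $\omega_{21}>\omega_{10}$, and the lowest possible threshold is
\begin{equation}
D_c=\frac{\omega_{cav}\,\omega_{21}}{4\big(\sqrt{\omega_{20}}-\sqrt{2\omega_{10}}\big)^2}.
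\end{equation}
For $d\ge4$ even equally spaced levels satisfy (\ref{crit}). For $d\ge3$, the first line of (\ref{Tmax}) shows that $\kappa<d-1$, and the extremal model approaches this value as $E_{d-2}/E_t\to0$. The bound $D_c>\omega_{cav}/[4(d-2)]$ is thus optimal.

Without time-reversal invariance, every spectrum with $d\ge3$ allows a transition. Take $S_0=1$, $S_1=0$ and $\mathrm{Re}\,P_{01}P_{12}P_{20}\neq0$, with the other levels uncoupled. Then $\lambda_{\min}+A^2/2$ starts with the cubic term $2A^3\,\mathrm{Re}(P_{01}P_{12}P_{20})/(E_1E_2)$, so $\kappa>1$.

Imposing the sum rule on all eigenstates, as proposed in Ref.~\cite{Reply}, does not remove the transition. We can continue the generalized lambda model by an infinite, equally spaced ladder with $f_{j,j+1}=j+1$ for $j\ge d-1$. Then $S_j=1$ for every $j$, while $\mathcal E(A)$ can only decrease and $\mathcal E(0)$ remains zero. The function $\mathcal E$ still grows at infinity, since $h$ and $P$ differ from those of a harmonic oscillator only by a constant and by finite matrices.

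So far, $h$ and $X$ have been free parameters. We now ask which of them belong to an actual atom. By this we mean a nonrelativistic Hamiltonian $H$ for any number of electrons, with static scalar and vector potentials and interactions that depend on positions and spins. We say that $H$ \emph{realizes} $(h,X)$ if it has $d$ orthonormal eigenstates, the first being a ground state, with excitation energies $E_j$ and with matrix $X$ for the operator $x$. Our main result is the following.

\emph{If $\kappa>1$, no atom realizes $(h,X)$. If $\kappa<1$, then $(h,X)$ is realized by $d$ nondegenerate bound states of one spinless electron in three dimensions, in a uniform magnetic field along $x$ and a smooth scalar potential. The potential is a harmonic confinement along $x$ plus a bounded function.}

The first statement is the known gauge argument \cite{Knight,BB} in variational form. Put the ground energy at zero and let $p=i[H,x]$. Then
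\begin{equation}
H+Ap+\tfrac12A^2=e^{-iAx}He^{iAx}\ge0 .
\end{equation}
Restricting to the $d$ states gives $h+AP+A^2/2\ge0$, that is, $\kappa\le1$.

We prove the second statement in three steps. We first realize $(h,X)$ exactly with a matrix potential on the line. We then approximate this potential by a scalar one in a strong magnetic field. Finally, we remove the approximation error with a fixed-point argument.

For the first step we use the spectral factorization theorem \cite{GLR}: if a matrix polynomial $A^2+AC_1+C_0$ with Hermitian coefficients is positive semidefinite for all real $A$, then it equals $(A+W)^\dagger(A+W)$ for some matrix $W$. Fix $\kappa_1$ with $\kappa<\kappa_1<1$ and apply the theorem to $A^2+2(AP+h)/\kappa_1$. The matrix $R=i\kappa_1W$ satisfies
\begin{equation}
\label{R}
R-R^\dagger=2iP,\qquad R^\dagger R=2\kappa_1h .
\end{equation}
In particular $R|0\rangle=0$. Since $iP=[X,h]$, the matrix $Z=R-2Xh$ is Hermitian, and $Z|0\rangle=0$.

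Fix $t_0>1$ with $\kappa_1t_0^2<1$, and set
\begin{equation}
g(x)=\frac{\epsilon}{\sqrt\pi}e^{-\epsilon^2x^2},\qquad \varphi(x)=c\,\chi(\epsilon x)g(x).
\end{equation}
Here $0\le\chi\le1$ is a smooth cutoff of compact support and $c$ is fixed by $\int\varphi\,dx=1$. We take $\chi$ wide enough that $c\le t_0$. Then $0\le\varphi/g\le t_0$ and $\varphi'/g=O(\epsilon)$ uniformly in $x$. With $\Pi_0=|0\rangle\langle0|$ and $\Pi_1=1-\Pi_0$, we define the Hermitian matrices
\begin{gather}
\rho=g-\varphi'X,\qquad \tau=2\rho h+\varphi'R=2gh+\varphi'Z,\nonumber\\
\tilde\tau=\tau+g\Pi_0,\qquad
G=\begin{pmatrix}\rho&\varphi R\\ \varphi R^\dagger&\tilde\tau\end{pmatrix}.
\label{G}
\end{gather}
Writing $t=\varphi/g$, we have
\begin{equation}
\frac Gg=\begin{pmatrix}1&tR\\ tR^\dagger&2h+\Pi_0\end{pmatrix}+O(\epsilon).
\end{equation}
The Schur complement of the displayed matrix is $2(1-\kappa_1t^2)h+\Pi_0$, which is positive definite uniformly in $0\le t\le t_0$. We can therefore fix $\epsilon>0$ so that $G(x)>0$ everywhere. This is where the hypothesis $\kappa<1$ is used.

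We next construct wave functions whose pointwise Gram matrix is $G$. Let $\sigma\not\equiv0$ be a real smooth function whose support is compact and disjoint from that of $\varphi$, and put
\begin{equation}
K=\begin{pmatrix}\tfrac12\rho'+i\varphi P&\varphi'R-\sigma\\ \sigma&\tfrac12\tilde\tau'+\varphi(hR-R^\dagger h)\end{pmatrix}.
\end{equation}
Then $K+K^\dagger=G'$. Let the $2d\times2d$ matrix $\Phi(x)$ solve
\begin{equation}
\Phi'=\Phi G^{-1}K,\qquad\Phi(0)=G(0)^{1/2}.
\end{equation}
Both $\Phi^\dagger\Phi$ and $G$ solve $Y'=YG^{-1}K+K^\dagger G^{-1}Y$ with the same initial value. Hence
\begin{equation}
\label{gram}
\Phi^\dagger\Phi=G,\qquad\Phi^\dagger\Phi'=K,
\end{equation}
and $\Phi$ is invertible. We split it as $\Phi=(\Psi,\Theta)$, each block having $d$ columns.

In the spirit of the factorization method \cite{IH}, we introduce the superpotential
\begin{gather}
w=(\Phi M-\Phi')J\Phi^{-1},\label{w}\\
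M=\begin{pmatrix}0&-2h\\ \Pi_1&0\end{pmatrix},\qquad
J=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.\nonumber
\end{gather}
By (\ref{gram}), $\Phi^\dagger w\Phi=(GM-K)J$. Using $R\Pi_1=R$, $\tilde\tau\Pi_1=\tau$ and $R-R^\dagger=2iP$, this matrix equals
\begin{equation}
\begin{pmatrix}\tfrac12\varphi(R+R^\dagger)-\tfrac12\rho'&\tau-\sigma\\ \tau-\sigma&\varphi(R^\dagger h+hR)+\tfrac12\tilde\tau'\end{pmatrix}.
\end{equation}
It is Hermitian, and so is $w$. The two blocks of the relation $\Phi'=\Phi M-w\Phi J$ read
\begin{equation}
(\partial_x+w)\Psi=\Theta\Pi_1,\qquad(-\partial_x+w)\Theta=2\Psi h .
\end{equation}
Consequently, the operator
\begin{align}
H_0&=\tfrac12(-\partial_x+w)(\partial_x+w)\nonumber\\
&=-\tfrac12\partial_x^2+\tfrac12(w^2-w')
\end{align}
is nonnegative and satisfies $H_0\Psi=\Psi h$. Since $\Psi^\dagger\Psi=\rho$, an integration by parts gives
\begin{equation}
\int\Psi^\dagger\Psi\,dx=1,\qquad\int x\,\Psi^\dagger\Psi\,dx=X .
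\end{equation}
The columns $\psi_j$ of $\Psi$ are thus orthonormal eigenfunctions with the required energies and matrix elements, and $\psi_0$ is a ground state.

The behavior at infinity is explicit. On each half-line beyond the supports of $\varphi$ and $\sigma$, we have $K=-\epsilon^2xG$, so $\Phi$ is $\sqrt g$ times a constant matrix. There $w=w_1+\epsilon^2x\,w_2$, with constant matrices $w_1=\Phi MJ\Phi^{-1}$ and $w_2=\Phi J\Phi^{-1}$. They satisfy $w_2^2=1$ and $w_1w_2+w_2w_1=0$, because $JMJ=-M$. The potential of $H_0$ is therefore $\epsilon^4x^2/2$ plus a smooth matrix function that is constant on both half-lines. In particular, $H_0$ is self-adjoint on the harmonic oscillator domain, this domain contains the $\psi_j$, and the spectrum is discrete.

We also need the levels $E_j$ to be nondegenerate. Let $\Gamma(x)=1-\Psi\rho^{-1}\Psi^\dagger$ be the projector orthogonal to the columns of $\Psi(x)$. Suppose that an eigenfunction $\psi$ of $H_0$, with energy $E$, satisfies $\Gamma\psi\equiv0$. Then $\psi=\Psi v(x)$ and
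\begin{equation}
\label{v}
\Psi(h-E)v-\Psi'v'-\tfrac12\Psi v''=0 .
\end{equation}
On an interval where $\sigma\ne0$, Eq.~(\ref{gram}) gives $\Theta^\dagger\Psi=0$ and $\Theta^\dagger\Psi'=\sigma$. Multiplying (\ref{v}) by $\Theta^\dagger$ shows that $v$ is a constant $v_0$ on that interval, and then $hv_0=Ev_0$. By uniqueness for ordinary differential equations, $\psi=\Psi v_0$ everywhere.

It follows that $\Gamma$ is positive definite on the part of each eigenspace of $H_0$ that is orthogonal to the $\psi_j$. By first-order perturbation theory, adding $\mu\Gamma$ with a small $\mu>0$ raises every other eigenvalue that coincides with some $E_j$, and it leaves the $\psi_j$ unchanged. We obtain
\begin{equation}
\label{H1}
H_1=H_0+\mu\Gamma=L+V(x)\ge0,
\end{equation}
where $L=(-\partial_x^2+\epsilon^4x^2)/2$ and $V$ is a smooth bounded Hermitian matrix. This operator realizes $(h,X)$ with simple eigenvalues.

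The construction is stable under small changes of the data $\theta=(E_1,\dots,E_{d-1},X)$, regarded as a real vector. Let $\theta_0$ be the target. For $\theta$ near $\theta_0$, keep $g,\varphi,\sigma,\mu$ fixed, and add to $R$ the strictly upper triangular part of $2i[P(\theta)-P(\theta_0)]$. This preserves $R-R^\dagger=2iP$ and $R|0\rangle=0$. The relation for $R^\dagger R$ was otherwise needed only for $G>0$, which persists because $G/g$ is constant outside a compact set. Thus $H_1(\theta)$ realizes $\theta$ exactly, and $V$ depends continuously on $\theta$ in the supremum norm. On a small ball $|\theta-\theta_0|\le r$, the $d$ levels remain simple and separated from the rest of the spectrum by a fixed gap.

In the second step, we let the transverse motion of an electron play the role of the $2d$ components. Consider
\begin{align}
H_B={}&L+\tfrac12(p_y+\tfrac B2z)^2+\tfrac12(p_z-\tfrac B2y)^2-\tfrac B2\nonumber\\
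&+U(x,\sqrt B\,y,\sqrt B\,z),
\end{align}
with $U$ real, smooth and bounded. In the variables $\zeta=\sqrt B(y,z)$ it becomes $L+B\hat n+U(x,\zeta)$, where $\hat n$ is the Landau level index at unit field. Let $Q$ project onto the lowest Landau level. For real $u\in C_c^\infty(\mathbb R^2)$,
\begin{equation}
QuQ=\int\frac{d^2\zeta}{2\pi}\,u(\zeta)\,|\zeta\rangle\langle\zeta| ,
\end{equation}
where $|\zeta\rangle$ are the coherent states of that level.

These operators are norm dense among the compact Hermitian operators on the level, a fact known from the theory of Toeplitz operators \cite{BC}. Otherwise the Hahn-Banach theorem would give a nonzero Hermitian trace-class operator $C$ with $\mathrm{Tr}(CQuQ)=0$ for all $u$. Then $\langle\zeta|C|\zeta\rangle\equiv0$, which forces $C=0$ by the analyticity of coherent states.

We identify $\mathbb C^{2d}$ with the span of $2d$ orbitals of the lowest Landau level, and choose a real basis $F_\alpha$ of the Hermitian matrices on it. Fix $E_*$ larger than $E_{d-1}+1$ throughout the ball, and expand $V(x)-E_*=\sum_\alpha v_\alpha(x)F_\alpha$. Given $\eta>0$, choose functions $u_\alpha$ with $\|Qu_\alpha Q-F_\alpha\|\le\eta$, and set
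\begin{equation}
U(x,\zeta)=E_*+\sum_\alpha v_\alpha(x)u_\alpha(\zeta).
\end{equation}
On the range of $Q$, the operator $H^{(\eta)}=QH_BQ$ is independent of $B$. It differs by $O(\eta)$ in norm from $H_1\oplus(L+E_*)$, where the second summand acts on the remaining orbitals and has no spectrum below $E_*$.

The block of $H_B$ in the higher Landau levels is bounded below by $B-\|U\|_\infty$, and the off-diagonal blocks have norm at most $\|U\|_\infty$. The resolvent identity then gives, at fixed $\eta$,
\begin{equation}
\label{res}
\big\|(H_B-i)^{-1}-(H^{(\eta)}-i)^{-1}Q\big\|=O(1/B).
\end{equation}
All these estimates are uniform on the ball.

We now take $\eta$ small and then $B$ large. By norm resolvent convergence, $H_B$ has exactly one eigenvalue close to each $E_j$. This eigenvalue is simple, and its spectral projector is close in norm to the projector on $\psi_j$. The eigenvalue close to zero is the ground energy. Indeed, $H_B\ge-\|U\|_\infty$ independently of $B$, and (\ref{res}) excludes any other spectrum between this bound and that eigenvalue. We fix the phase of each eigenvector by defining it as the normalized spectral projection of $\psi_j$.

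The matrix elements of $x$ converge as well. The harmonic confinement bounds $\langle x^2\rangle$ in the eigenstates of $H_B$, uniformly in $B$ at fixed $\eta$. It also bounds $\langle x^2\rangle$ in those of $H^{(\eta)}$, uniformly in $\eta$. For vectors with bounded $\langle x^2\rangle$, convergence in norm implies convergence of the matrix elements of $x$, by the Cauchy-Schwarz inequality.

For the last step we follow a strategy used by Colin de Verdi\`ere to prescribe eigenvalues \cite{CdV}. Let $\mathcal F(\theta)$ collect the excitation energies and the matrix of $x$ for these $d$ eigenstates of $H_B(\theta)$. At fixed $\eta$ and $B$, the map $\mathcal F$ is continuous, since $U$ is continuous in $\theta$ in the supremum norm, the eigenvalues are simple and isolated, and $\langle x^2\rangle$ is bounded. By the second step, we can choose $\eta$ and $B$ such that $|\mathcal F(\theta)-\theta|\le r$ on the whole ball. The map
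\begin{equation}
\theta\mapsto\theta_0+\theta-\mathcal F(\theta)
\end{equation}
then sends the ball into itself. By Brouwer's theorem it has a fixed point, at which $\mathcal F(\theta)=\theta_0$. The corresponding $H_B$ realizes the target data exactly, which completes the proof.

Replacing $X$ by $\lambda X$ multiplies $\kappa$ by $\lambda^2$. The closure of the set of realizable data is therefore exactly $\{\kappa\le1\}$. Consequently, every continuous non-strict inequality among the $E_j$ and $X_{ij}$ that holds for all atoms and all such choices of levels follows from $\kappa\le1$. For three levels with real $X$, the complete list consists of $f_{01}+f_{02}\le1$ and Eq.~(\ref{new}).

For any $d$, the condition $\kappa\le1$ is equivalent to the existence of a Hermitian matrix $Z$ with
\begin{equation}
\label{LMI}
(2Xh+Z)^\dagger(2Xh+Z)\le2h .
\end{equation}
Necessity is Eq.~(\ref{R}) with $\kappa_1=1$. Conversely, if (\ref{LMI}) holds, then $R=2Xh+Z$ gives $h+AP+A^2/2\ge(A-iR)^\dagger(A-iR)/2$. By a Schur complement, (\ref{LMI}) is a linear matrix inequality in $Z$, so a given few-level model can be tested by a finite convex problem.

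We point out the limits of the result. The $d$ realized levels include the ground level, but other levels may lie between them. This cannot be avoided in general, since Eq.~(\ref{new}) allows $S_1>1$, which is impossible for the three lowest levels. Requiring the levels to be the lowest ones, or the magnetic field to vanish, defines smaller classes of atoms whose data we have not characterized. We have not classified the individual points with $\kappa=1$, and the proof gives no estimate of the field $B$. Cavity fields that vary across the matter system, which can produce magnetic instabilities \cite{Basko}, are outside the model (\ref{H}).

In conclusion, we have obtained the exact superradiant threshold of $d$-level atoms in the presence of the diamagnetic term, and the sharp condition on the spectrum under which the TRK inequalities allow a transition. We have also shown that the no-go theorem has a converse. A model that is superradiant at some density is not the truncation of any atom, while a model with $\kappa<1$ is the exact truncation of a one-electron Hamiltonian. The superradiant region found in Ref.~\cite{BNC} thus marks out, up to its boundary, precisely those TRK-compatible level schemes that no atom can have.

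\end{document}
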